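\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\e}{\mathbf{e}}
\numberwithin{equation}{section}

\title{The Number of Indecomposables over Algebras of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many indecomposable modules a representation-finite algebra of dimension $d$ over an algebraically closed field can have. The maximum was known to lie between $2^{\sqrt d}$ and $d^{O(1)}4^d$. We prove that it is $4^{d/3}$ up to a constant factor. The same holds for the largest nilpotency index of the radical of the module category. Furthermore, the standard form of a nearly extremal connected basic algebra is a string algebra modulo an ideal of bounded dimension. The proof uses Tits forms to encode all indecomposables as paths in acyclic graphs, and a sharp estimate for the number of such paths.
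\end{abstract}

\noindent\textbf{Keywords} Finite Representation Type, Auslander-Reiten Quiver, Tits Form, String Algebra, Covering Theory

\section{Introduction}

An algebra is representation-finite if it has only finitely many indecomposable modules up to isomorphism. Every module is then determined by finitely many multiplicities, one for each vertex of the Auslander-Reiten quiver. Over an algebraically closed field, the structure of these algebras is well understood through coverings and multiplicative bases \cite{bg,bgrs,gr}.

On the other hand, the most basic quantitative question about them has remained open: how large can the Auslander-Reiten quiver be, compared with the algebra? The recorded bounds do not even decide whether the growth is exponential.

In this paper, we answer this question up to a constant factor.

\subsection{Motivations}

For a representation-finite algebra $A$, let $u(A)$ be the number of isomorphism classes of indecomposables. Let $\nu(A)$ be the least $m$ such that the $m$th power of the radical of $\operatorname{mod}A$ vanishes. We write $u(d)$ and $\nu(d)$ for the suprema of these numbers over all representation-finite algebras of dimension at most $d$.

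The finiteness of $u(d)$ is already nontrivial, and was obtained by model theory \cite{hjl}. Explicit bounds came from Bongartz's classification of large sincere simply connected algebras \cite{b82}. For large $d$, they take the form
\begin{equation}\label{eq:old}
2^{\sqrt d}\ \le\ u(d)\ \le\ d^{O(1)}\,4^d ;
\end{equation}
see \cite[Theorem 26]{b13}. The same classification bounds the length of an indecomposable by $2d$ for large $d$. The Harada-Sai lemma \cite{ars} then gives $\nu(d)<4^d$. Our aim is to find the true order of both functions.

\subsection{Approach}

The indecomposables over a representation-finite string algebra correspond to paths in an acyclic graph. For these algebras, our question is an extremal problem on graphs. The main work is to reduce an arbitrary algebra to this case while losing only a constant factor.

We first attach to $A$ a string algebra, called its core. We then lift an indecomposable to the universal cover and cut its support along the long zigzags. A computation with Tits forms shows that the dimension vector splits into pieces which line up in a single chain. All but a bounded number of these pieces are strings of the core. The other pieces act as additional edges in the graph of the core, and they cannot create oriented cycles.

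\subsection{Main Results}

We prove the following.
\begin{enumerate}[(i)]
\item Both $u(d)$ and $\nu(d)$ lie between two positive constant multiples of $4^{d/3}$ (Theorem \ref{thm:main}).
\item If a connected basic algebra comes within a constant factor of the bound for $u(d)$, then its standard form is a string algebra modulo an ideal of bounded dimension (Theorem \ref{thm:stable}).
\end{enumerate}

Section \ref{sec:prelim} states the known results that we use. Section \ref{sec:statements} states the theorems, and Section \ref{sec:example} gives the extremal examples. Sections \ref{sec:core} to \ref{sec:paths} develop the tools for the upper bound, and Section \ref{sec:proof} completes the proofs.

\subsection{Related Works}

The closest earlier result is \eqref{eq:old}; see also the account in \cite[Section 13.1]{b23}. Like that result, our upper bound rests on covering theory \cite{bg,brg,bgrs} and on the list of \cite{b82}. From the list, we use only that the numbers of branch points, end points and relations are bounded.

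Cleaving diagrams are due to Bautista, Larri\'on and Salmer\'on \cite[Section 3]{bgrs}. The signs in Section \ref{sec:core} and the order on strings in Section \ref{sec:example} come from \cite{gp,br}. Our treatment of a fork as a place where a string turns back is analogous to the role of special loops in clans \cite{cb}, although we use no result on clans.

\section{Preliminaries}\label{sec:prelim}

We fix an algebraically closed field $k$. Algebras and modules are finite dimensional, and paths are composed from left to right. All constants implied by $O(\cdot)$ are absolute. We write $\e_i$ for the unit vector at a vertex $i$, and all dimension vectors are integral. We put
\[
\beta=2^{1/3},\qquad\text{so that}\qquad \beta^{2d}=4^{d/3}.
\]

\subsection{Basics of String Algebras}

A \emph{walk} in a quiver is a sequence of consecutive arrows and formal inverses of arrows in which no letter is followed by its inverse. There is also a trivial walk at each vertex. The \emph{runs} of a walk are its maximal subwalks that are paths or inverses of paths. Two consecutive runs meet at a \emph{turning point}. We often identify a run with its underlying path.

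A \emph{string algebra} is an algebra given by a quiver with zero relations such that the following conditions and their duals hold.
\begin{enumerate}[(S1)]
\item At most two arrows start at each vertex.
\item For each arrow $\gamma$, there is at most one arrow $\alpha$ with $\gamma\alpha\ne0$.
\end{enumerate}
A \emph{string} is a walk whose runs are nonzero. The string module $M(w)$ has one basis vector for each visit of $w$ to a vertex. Each occurrence of an arrow in $w$, direct or inverse, sends the basis vector at its source to the one at its target.

\begin{theorem}[Butler-Ringel \cite{br}]\label{thm:br}
String modules are indecomposable, and $M(w)\simeq M(w')$ if and only if $w'=w^{\pm1}$. A string algebra is representation-finite if and only if it has finitely many strings. In that case, every indecomposable is a string module.
\end{theorem}

\subsection{Tits Forms}

Let $B$ be given by a quiver without oriented cycles and a minimal set of relations. Its Tits form is
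\[
q_B(y)=\sum_i y_i^2-\sum_{\text{arrows }i\to j}y_iy_j+\sum_{\text{relations from $i$ to $j$}}y_iy_j .
\]

\begin{lemma}[see \cite{b83}]\label{lem:tits}
Let $B$ be representation-finite, and let $y\geq0$ be nonzero. Then there is a module $Y$ with dimension vector $y$ and $\dim\End Y\le q_B(y)$. In particular, $q_B(y)\ge1$, and $Y$ is indecomposable if $q_B(y)=1$.
\end{lemma}
\begin{proof}
By counting equations, the variety of modules with dimension vector $y$ has dimension at least $\sum y_i^2-q_B(y)$. It consists of finitely many orbits, and the orbit of $Y$ has dimension $\sum y_i^2-\dim\End Y$.
\end{proof}

We call a vertex \emph{special} if its valency is different from two, or if it is the source or target of one of the relations. An algebra is \emph{representation-directed} if it is representation-finite and its Auslander-Reiten quiver has no oriented cycles. A set of vertices is \emph{convex} if it contains every path between two of its elements.

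\begin{theorem}[Bongartz, Ovsienko]\label{thm:directed}
Let $B$ be representation-directed.
\begin{enumerate}[{\rm(i)}]
\item Taking dimension vectors is a bijection from the isomorphism classes of indecomposables to the vectors $x\ge0$ with $q_B(x)=1$. These vectors have convex support and entries at most $6$.
\item There is an absolute constant $c_0$ such that $B$ has at most $c_0$ special vertices whenever it has an indecomposable with full support.
\end{enumerate}
\end{theorem}

For (i), see \cite{b83} and \cite[1.0 and 2.4]{ringel}. Statement (ii) is read off from the classification in \cite{b82}, \cite[6.3]{ringel}. An algebra as in (ii) with more than $13$ vertices belongs, up to duality, to one of $24$ families. Within each family, only the lengths and orientations of finitely many linear subquivers vary.

\subsection{Ray Categories and Coverings}

A ray category \cite{bgrs} is a certain kind of category with zero morphisms. It is given by a quiver with zero relations and commutativity relations. The nonzero morphisms of a ray category $P$ form a basis of its linearization $kP$. The following facts are proved in \cite{bg,brg,bgrs}; see also \cite{gr} and \cite[Sections 2--5]{b13}.

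\begin{theorem}\label{thm:cover}
Let $A$ be a connected basic representation-finite algebra of dimension $d$. Let $P$ be its ray category, and let $\pi:\tilde P\to P$ be the universal cover.
\begin{enumerate}[{\rm(i)}]
\item The algebra $kP$, called the standard form of $A$, has dimension $d$. It is representation-finite, and its Auslander-Reiten quiver is isomorphic to that of $A$ as a translation quiver.
\item We have $P=\tilde P/G$ for a group $G$ acting freely. The functor $\pi$ induces bijections on the arrows, and on the nonzero morphisms, starting at a given object. The same holds for those ending at a given object.
\item There is at most one nonzero morphism from one object of $\tilde P$ to another. Every finite set of objects lies in a finite convex subcategory, and $kS$ is representation-directed for every finite convex subcategory $S$.
\item The push-down functor induces a bijection from the $G$-orbits of isomorphism classes of indecomposable $k\tilde P$-modules to the isomorphism classes of indecomposable $kP$-modules.
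\end{enumerate}
\end{theorem}

Let $Q$ be the quiver of $P$. By a \emph{diagram}, we mean a functor $F:D\to P$ that sends arrows to arrows. Here $D$ is given by a finite quiver without oriented cycles, with zero and commutativity relations, and has at most one nonzero morphism from one object to another. A diagram is \emph{cleaving} if the following conditions and their duals hold.
\begin{enumerate}[(C1)]
\item $F\mu=0$ if and only if $\mu=0$.
\item Let an arrow $\alpha$ and a morphism $\mu$ of $D$ have the same source. If $F\mu$ factors through $F\alpha$, then $\mu$ factors through $\alpha$.
\end{enumerate}

\begin{theorem}[{\cite[Section 3]{bgrs}, \cite[Section 3.2]{b13}}]\label{thm:cleave}
If $kP$ is representation-finite and $D\to P$ is cleaving, then $kD$ is representation-finite.
\end{theorem}

Thus Lemma \ref{lem:tits} applies to the Tits form $q_D$ of every cleaving diagram.

We call a path of $Q$ \emph{monomial} if it is nonzero in $P$ and no other path gives the same morphism. Subpaths of monomial paths are monomial. A walk is \emph{monomial} if its runs are. We use two kinds of cleaving diagrams.
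\begin{enumerate}[(D1)]
\item The restriction of $\pi$ to a finite convex subcategory of $\tilde P$ is cleaving. Indeed, factorizations lift by Theorem \ref{thm:cover}(ii).
\item Let $F$ be a quiver morphism from an oriented tree to $Q$ that sends all paths to monomial paths. Suppose that $F$ is injective on the arrows starting at each vertex, and on those ending there. Then the tree, without relations, is a cleaving diagram. Indeed, a monomial path factors through an arrow with the same source only if it begins with that arrow.
\end{enumerate}

\section{Indecomposables over Algebras of Finite Type}

\subsection{Growth of $u(d)$ and $\nu(d)$}\label{sec:statements}

\begin{theorem}\label{thm:main}
There is a constant $c$, independent of $k$, such that for all $d\ge1$,
\[
\tfrac1{41}\,4^{d/3}\le u(d)\le c\,4^{d/3}
\qquad\text{and}\qquad
\tfrac1{41}\,4^{d/3}\le \nu(d)\le c\,4^{d/3}.
\]
\end{theorem}

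The next theorem restricts the algebras that come close to this bound.

\begin{theorem}\label{thm:stable}
There is a constant $c$ with the following property. Let $A$ be a connected basic representation-finite algebra of dimension $d$ with $u(A)\ge\lambda\,4^{d/3}$, where $\lambda>0$. Then the standard form of $A$ has an ideal of dimension at most $15\log_2(c/\lambda)$ whose quotient is a string algebra.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}.

\subsection{The Algebras $B_n$}\label{sec:example}

We begin with the examples, which explain the exponent. For $n\ge1$, take vertices $0,1,\dots,n$ and a loop $\eta$ at $0$. For $1\le i\le n$, add a loop $\epsilon_i$ at $i$ and an arrow $\alpha_i:i-1\to i$. Let $B_n$ be the string algebra whose nontrivial nonzero paths are
\[
\eta,\qquad \eta\alpha_1,\qquad \alpha_i,\qquad \epsilon_i,\ \epsilon_i^2,\ \epsilon_i^3,\ \epsilon_i^4\qquad(1\le i\le n).
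\]
Its dimension is $6n+3$.

\begin{proposition}\label{prop:lower}
The algebra $B_n$ is representation-finite, and $u(B_n),\nu(B_n)\ge16^n$.
\end{proposition}
\begin{proof}
Write $\epsilon_i^+$ and $\epsilon_i^-$ for the sets of positive and negative powers of $\epsilon_i$. Arrange all possible runs in the list
\[
\epsilon_n^+,\ \alpha_n^{-1},\ \dots,\ \alpha_2^{-1},\ \epsilon_1^+,\
\{\alpha_1^{-1},(\eta\alpha_1)^{-1},\eta^{-1}\},\
\{\alpha_1,\eta\alpha_1,\eta\},\
\epsilon_1^-,\ \alpha_2,\ \dots,\ \alpha_n,\ \epsilon_n^- .
\]
In a string, a run can only be followed by a run from the next entry. Hence there are finitely many strings. The $16^n$ strings
\[
\epsilon_n^{i_n}\alpha_n^{-1}\cdots\epsilon_1^{i_1}\alpha_1^{-1}\,\eta\,
\alpha_1\epsilon_1^{-j_1}\cdots\alpha_n\epsilon_n^{-j_n},
\qquad 1\le i_s,j_s\le4,
\]
give pairwise non-isomorphic modules, since their inverses contain $\eta^{-1}$.

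A nontrivial string $w$ can be continued by at most one arrow $\gamma$ and at most one inverse arrow $\theta^{-1}$. Thus the rule $w\gamma\cdots<w<w\theta^{-1}\cdots$ orders our $16^n$ strings totally. The module $M(w)$ is a quotient of $M(w\gamma\cdots)$ and a submodule of $M(w\theta^{-1}\cdots)$. So for $w'<w''$ there is a morphism $M(w')\to M(w'')$ that preserves the first basis vector. This gives $16^n-1$ non-isomorphisms between indecomposables with nonzero composite.
\end{proof}

\subsection{The Core and Its Graph}\label{sec:core}

From now on, $A$, $P$ and $\tilde P$ are as in Theorem \ref{thm:cover}.

\begin{definition}
A nontrivial path of $Q$ is a \emph{core path} if it is a subpath of the third run of a monomial walk with five runs.
\end{definition}

Core paths are monomial and are closed under taking nontrivial subpaths. Hence the nonzero morphisms of $P$ that are neither identities nor core paths span an ideal of $kP$. We denote its dimension by $\delta$, and call the quotient $C$ the \emph{core}. The trivial paths and the core paths form a basis of $C$.

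\begin{lemma}\label{lem:string}
The core is a string algebra.
\end{lemma}
\begin{proof}
It is given by zero relations. By definition, each core arrow $\alpha$ is the first letter of a monomial walk $w_\alpha$ with three letters. If $\gamma\alpha$ is a core path, we can choose $w_\alpha$ so that $\gamma w_\alpha$ is also monomial.

If three core arrows start at one vertex, their walks form a diagram (D2) with three arms of length $3$. It contains $\tilde{\mathbb E}_6$. If $\gamma\alpha$ and $\gamma\alpha'$ are distinct core paths, then $\gamma$, $w_\alpha$ and $w_{\alpha'}$ form a diagram (D2) of type $\tilde{\mathbb E}_7$. By Gabriel's theorem, both cases contradict Theorem \ref{thm:cleave}. The dual conditions follow in the same way.
\end{proof}

To each vertex $v$ of $Q$ we attach four \emph{slots} $(v,\pm,\mathrm{out})$ and $(v,\pm,\mathrm{in})$. For a slot $a$, the \emph{opposite} slot $\bar a$ is obtained by changing the sign. The slot $a^\dagger$ is obtained by exchanging ``in'' and ``out''.

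We assign to each core arrow an out-slot at its source and an in-slot at its target. By (S1), (S2) and their duals, this can be done so that distinct arrows never share a slot and the following holds: if $\gamma\alpha$ is a core path and $\gamma$ ends in the slot $a$, then $\alpha$ starts in the slot $a^\dagger$. Every core path now has an initial and a terminal slot.

\begin{definition}
The directed multigraph $\Gamma$ has the slots as its vertices. Each core path with initial slot $a$ and terminal slot $b$ gives an edge $a\to\bar b$, and its inverse gives an edge $b\to\bar a$.
\end{definition}

The two arrows at a turning point of a string occupy opposite slots. Hence the runs of a nontrivial string of $C$ form a directed path in $\Gamma$, which determines the string. The graph $\Gamma$ is bipartite, because each edge joins an in-slot and an out-slot.

We define the \emph{weight} of a directed multigraph $H$ by
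\[
W(H)=\#\{\text{edges}\}+\tfrac12\#\{\text{vertices}\}.
\]
If $Q$ has $n$ vertices, then
\begin{equation}\label{eq:weight}
W(\Gamma)=2(\dim C-n)+2n=2d-2\delta .
\end{equation}
Let $h$ be the largest out-degree in $\Gamma$, and put
\[
\Delta=1+\delta+4h .
\]
At most $\Delta$ nonzero morphisms start or end at any object of $P$. Hence at most $\Delta$ of them start, and at most $\Delta$ end, at any object of $\tilde P$.

\subsection{Gluing of Diagrams}\label{sec:gluing}

\begin{definition}
A \emph{port} of a cleaving diagram is a vertex $i$ with the following properties. It is incident with exactly one arrow, the image of this arrow is a core arrow, and all paths starting or ending at $i$ have monomial images. The \emph{slot} of the port is the slot of that core arrow at the end corresponding to $i$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $D_1,\dots,D_m$ be disjoint cleaving diagrams. Identify some disjoint pairs of ports with opposite slots. Assume that the two ports of each pair lie in different diagrams, and that any two diagrams are joined at most once. Then the result $D$, with no new relations, is a cleaving diagram, and
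\[
q_D(y)=\sum_j q_{D_j}(y|_{D_j})-\sum_{i\ \mathrm{glued}}y_i^2 .
\]
\end{lemma}
\begin{proof}
Each glued vertex is a source or a sink, so each path lies in a single $D_j$. Two distinct vertices lie together in at most one $D_j$. Hence $D$ is a diagram satisfying (C1), and the formula holds.

The only new case of (C2) is that $\alpha$ and a nonzero non-identity morphism $\mu$ start at a glued vertex and lie in different diagrams. Then $F\mu$ is a monomial path whose first arrow differs from $F\alpha$, since their slots are opposite. So $F\mu$ does not factor through $F\alpha$. The dual case is the same.
\end{proof}

\begin{definition}
A \emph{link} is a cleaving diagram $D$ together with a vector $y\ge0$ and one of the following.
\begin{enumerate}[(i)]
\item Two distinct ports $i,j$ with $y_i=y_j=1$, where $q_D(y)=1$. This is a \emph{thin link}, and it joins the slots of $i$ and $j$.
\item One port $i$ with $y_i=2$, where $q_D(y)=2$. This is a \emph{fork}, and it joins the slot of $i$ to itself.
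\end{enumerate}
The directed graph $\hat\Gamma$ on the slots has edges $a\to\bar b$ and $b\to\bar a$ whenever some link joins $a$ and $b$.
\end{definition}

A core path gives a thin link: take the linear diagram (D2) with all entries of $y$ equal to $1$. So every edge of $\Gamma$ gives an edge of $\hat\Gamma$.

\begin{proposition}\label{prop:acyclic}
The graph $\hat\Gamma$ has no oriented cycles.
\end{proposition}
\begin{proof}
Suppose that there is a cycle, and go around it three times. We obtain links $(D_1,y_1),\dots,(D_m,y_m)$ with $m\ge3$. Cyclically, the exit port of each link and the entry port of the next have opposite slots. We apply Lemma \ref{lem:glue} to disjoint copies of these diagrams.

If all links are thin, we glue them cyclically. The vectors $y_j$ combine to a vector on which the Tits form takes the value $m-m=0$.

Otherwise, there are forks at positions $s<t$ with only thin links between them. We glue $D_s,\dots,D_t$ in a row and combine the vectors $y_s,2y_{s+1},\dots,2y_{t-1},y_t$. The Tits form takes the value
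\[
2+4(t-s-1)+2-4(t-s)=0 .
\]
Both cases contradict Theorem \ref{thm:cleave} and Lemma \ref{lem:tits}.
\end{proof}

\begin{lemma}\label{lem:multi}
No vertex of $\Gamma$ is both the target of a multiple edge and the source of a multiple edge.
\end{lemma}
\begin{proof}
Let $p\ne p'$ be core paths with the same initial slot $a$ and the same terminal slot $b$. By (S2) and its dual, we may assume $p'=pr=r'p$ for core paths $r$ and $r'$. The end slots of $r$ are $b^\dagger,b$, and those of $r'$ are $a,a^\dagger$. So for both $s=a$ and $s=b$, there are edges $s\to\bar s^\dagger$ and $s^\dagger\to\bar s$.

It follows that the source $v$ of a multiple edge has an edge $v\to\bar v^\dagger$, and the target $v$ of a multiple edge has an edge $\bar v^\dagger\to v$. By Proposition \ref{prop:acyclic}, no vertex has both.
\end{proof}

\subsection{Decomposition of Dimension Vectors}\label{sec:decomposition}

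Let $x$ be the dimension vector of an indecomposable $k\tilde P$-module, and let $S$ be its support. By Theorems \ref{thm:directed} and \ref{thm:cover}, $S$ is convex, $q_S(x)=1$, the entries of $x$ are at most $6$, and $S$ has at most $c_0$ special vertices.

Since $kS$ is representation-finite, at most three arrows start and at most three end at each vertex. Moreover, $S$ has a special vertex, since its quiver is not a cycle without relations. Hence the arrows of $S$ are partitioned into at most $3c_0$ \emph{segments}. These are the walks between special vertices that have no special inner vertex.

\begin{lemma}\label{lem:mono}
A path of $S$ containing at most one special vertex has a monomial image in $Q$.
\end{lemma}
\begin{proof}
No subpath of it occurs in one of the relations. So it occurs in no element of the ideal of relations, and is neither zero nor equal to another path of $S$. A path of $Q$ giving the same morphism as its image lifts to a path giving the same morphism of $\tilde P$. This lift lies in $S$ by convexity.
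\end{proof}

Consider a segment with turning points $t_1,\dots,t_r$. If $r\ge41$, we call $t_{20},\dots,t_{r-19}$ \emph{cut points}. The walk from $t_1$ to $t_r$ has a monomial image by Lemma \ref{lem:mono}. In particular, the runs adjacent to cut points map to core paths.

We cut the quiver of $S$ at all cut points, and call the resulting components \emph{cells}. Each cut point belongs to two cells. A cell is \emph{inner} if it is a run between consecutive cut points, and \emph{outer} otherwise. The outer cells together have at most $123c_0$ runs and $6c_0$ cut points.

Each path of $S$ lies in one cell. Two cells share at most one vertex, because a segment with cut points has at least three of them. Hence every cell $T$ is convex, and is a cleaving diagram by (D1). The set $\partial T$ of cut points in $T$ consists of ports, and the two ports at a cut point have opposite slots.

For a vector $y\ge0$ on $T$, put
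\[
|y|=\sum_{i\in\partial T}y_i,\qquad
\Phi_T(y)=q_T(y)-\sum_{i\in\partial T}\binom{y_i}{2}.
\]
The function $\Phi_T$ is integer valued, and $\Phi_T(\e_i)=1$. Moreover, $\Phi_T(y)-|y|/2$ is a quadratic form. Thus
\[
\Phi_T(y+z)=\Phi_T(y)+\Phi_T(z)+\langle y,z\rangle
\]
for a bilinear form $\langle\ ,\ \rangle$.

\begin{lemma}\label{lem:phi}
If $y\ge0$ is nonzero and has entries at most $18$, then $\Phi_T(y)\ge1$.
\end{lemma}
\begin{proof}
For each $i\in\partial T$, take the next $17$ letters of the segment, starting at $i$ and leading out of $T$. They form a linear diagram (D2). We glue a separate copy of it to $T$ at $i$ by Lemma \ref{lem:glue}, and extend $y$ along it by $y_i-1,y_i-2,\dots,1$ and then zeros. This changes the value of the Tits form by
\[
\sum_{j=1}^{y_i-1}\bigl(j^2-j(j+1)\bigr)=-\binom{y_i}2 .
\]
So $\Phi_T(y)$ is the value of the Tits form of a cleaving diagram on a nonzero nonnegative vector.
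\end{proof}

\begin{definition}
A \emph{piece} is a vector $y$ on a cell $T$ with $0\le y\le x|_T$ and $\Phi_T(y)=1$. We say that it has $y_i$ \emph{ends} at each $i\in\partial T$.
\end{definition}

For a piece $y$, Lemma \ref{lem:phi} gives
\[
1\le\Phi_T(3y)=9\Bigl(1-\frac{|y|}2\Bigr)+\frac{3|y|}2=9-3|y| .
\]
Hence a piece has at most two ends. A piece with two ends is a link. It is thin if the ends are at distinct cut points, and a fork otherwise.

\begin{proposition}\label{prop:chain}
There are pieces $y_0,\dots,y_e$ and cut points $i_1,\dots,i_e$ such that
\[
x=\sum_{j=0}^e y_j-\sum_{j=1}^e\e_{i_j}.
\]
Here $y_{j-1}$ and $y_j$ lie on the two different cells at $i_j$. The ends of $y_j$ are exactly $i_j$ (if $j>0$) and $i_{j+1}$ (if $j<e$).
\end{proposition}
\begin{proof}
We first show that each $z$ with $0\le z\le x|_T$ is a sum of at most $\Phi_T(z)$ pieces. If $z\ne0$, choose a maximal piece $y\le z$. This is possible because unit vectors are pieces. Whenever $y_i<z_i$, maximality and Lemma \ref{lem:phi} give $\Phi_T(y+\e_i)\ge2$, that is, $\langle y,\e_i\rangle\ge0$. Therefore
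\[
\Phi_T(z-y)=\Phi_T(z)-1-\langle y,z-y\rangle\le\Phi_T(z)-1 ,
\]
and the claim follows by induction.

Let $e=\sum_i x_i$, where $i$ runs over the cut points. Then
\[
\sum_T\Phi_T(x|_T)=q_S(x)+\sum_i\Bigl(x_i^2-2\binom{x_i}2\Bigr)=1+e .
\]
So the vectors $x|_T$ decompose into at most $e+1$ pieces in total.

At each cut point $i$, there are $x_i$ ends on either side. Match them arbitrarily. We obtain a multigraph on the pieces with $e$ edges and all degrees at most two. A cycle in it would consist of links joined at opposite slots, which Proposition \ref{prop:acyclic} excludes. So it is a forest with $e$ edges and at most $e+1$ vertices. Hence it is connected, and is a path. Numbering the pieces along this path gives the statement.
\end{proof}

We call a cell, and each piece on it, \emph{exceptional} if the cell contains a nonzero non-identity morphism whose image is not a core path. Exceptional cells are outer. If $e>0$, every piece in the chain has an end. So the chain contains at most $36c_0$ exceptional pieces.

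\begin{lemma}\label{lem:ordinary}
Let $y$ be a piece on a non-exceptional cell $T$. Then $y$ counts the visits of a walk $w$ in $T$ whose image is a string of $C$. All visits of $w$ to $\partial T$ occur at its two extremities.
\end{lemma}
\begin{proof}
The nontrivial nonzero paths of $T$ map to core paths. By Lemma \ref{lem:string} and Theorem \ref{thm:cover}(ii), $kT$ is a string algebra, and its strings map to strings of $C$. If $y$ is not a fork, then $q_T(y)=1$. By Lemma \ref{lem:tits} and Theorem \ref{thm:br}, $y$ is the dimension vector of a string module.

If $y$ is a fork, glue a copy of the next arrow of the segment to its port, with a new vertex $j$. The result is again a representation-finite string algebra, and its Tits form has value $1$ on $y+\e_j$. The corresponding string visits the vertex $j$ once. Since $j$ has valency one, this happens at an extremity, and we delete that letter.

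The last assertion holds because the ports have valency one in $T$.
\end{proof}

By a \emph{marked piece}, we mean a piece together with its cell and a labelling of its ends as entry or exit, each label being used at most once.

\begin{lemma}\label{lem:exceptional}
As $x$ varies, there are $O(\Delta^{O(1)})$ marked exceptional pieces up to the action of $G$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mono}, the proper initial and terminal subpaths of a run have monomial images. So a run has length at most $\Delta$. A run starting at a given vertex consists of a monomial path followed by one arrow, so there are at most $\Delta^2$ choices for it. The same holds for runs ending at a given vertex.

An exceptional cell contains a vertex over the source of one of the $\delta$ morphisms outside the core. Up to $G$, there are at most $\delta$ choices for this vertex, and at most $\Delta$ choices for an end of a run through it. The cell is a connected union of $O(1)$ runs meeting at their ends. Adding these runs one at a time gives $O(\Delta^{O(1)})$ possible cells. There are $O(1)$ choices for the cut points and labels.

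It remains to count the vectors $y$. Number the vertices of a run by $0,\dots,\ell$. For $0<s\le t<\ell$, let $z=\e_s+\dots+\e_t$. Then $\Phi_T(z)=1$, and
\[
1\le\Phi_T(y+z)=2+(y_s-y_{s-1})-(y_{t+1}-y_t).
\]
Thus a descent of $y$ along the run is never followed by an ascent. So on each run, the six sets $\{y\ge j\}$, $1\le j\le6$, are intervals. This leaves $O(\Delta^{12})$ choices per run.
\end{proof}

\subsection{Counting Directed Paths}\label{sec:paths}

\begin{proposition}\label{prop:paths}
Let $H$ be a finite bipartite directed multigraph without oriented cycles. Suppose that no vertex is both the target of a multiple edge and the source of a multiple edge. Then $H$ has at most $33\,\beta^{W(H)}$ directed paths, including the trivial ones.
\end{proposition}
\begin{proof}
We use the elementary inequalities
\begin{equation}\label{eq:elem}
m\beta^{-m}\le\beta^2\quad(m=1,2,\dots),\qquad
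\beta^s\ge s-2.02\quad(s\in\mathbb R).
\end{equation}
The first has equality at $m=4$. For the second, the minimum of $\beta^s-s$ is $(1+\ln\ln\beta)/\ln\beta=-2.013\ldots$.

Fix a vertex $t$, and let $H_t$ be the subgraph induced on the vertices from which $t$ can be reached. Let $f(v)$ be the number of paths from $v$ to $t$. For $v\ne t$, let $m(v)\ge1$ be its out-degree in $H_t$, and put $w(v)=m(v)+\frac12$. Put $w(t)=0$. We call $v$ \emph{simple} if it is not the source of a multiple edge of $H_t$.

List the vertices of $H_t$ so that each edge points to an earlier vertex. Divide the list into \emph{layers}, the maximal sets of consecutive vertices in the same class of the bipartition. The first layer is $\{t\}$, and on every later layer the sum of $w$ is at least $3/2$. Let $W_r$ be the sum of $w$ over the first $r$ layers, and put $g_r=\beta^{-W_r}f$. Let $X_r$ be the union of the layers $r,r-2,\dots$, with $X_0=\emptyset$. We claim that
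\begin{enumerate}[(a)]
\item $g_r(v)\le1$ for simple $v\in X_r$;
\item $g_r(v)\le\beta^{3/2}=\sqrt2$ for all $v\in X_r$;
\item $g_r(v)+g_r(v')\le\beta^{5/2}=1.78\ldots$ for distinct $v,v'\in X_r$;
\item $\sum_{v\in X_r}g_r(v)\le\beta^{7/2}$.
\end{enumerate}
This is clear for $r=1$. Assume it up to $r$. Let $L$ be the next layer, and put $\omega=\sum_{v\in L}w(v)$. Then $X_{r+1}=L\cup X_{r-1}$ and $g_{r+1}=\beta^{-\omega}g_r$. By (b) and (d) for $r-1$,
\begin{equation}\label{eq:oldlayer}
g_r(v)\le1\quad(v\in X_{r-1}),\qquad \sum_{v\in X_{r-1}}g_r(v)\le\beta^2 .
\end{equation}

For $v\in L$, the number $g_r(v)$ is the sum of $g_r$ over the targets of its edges, and these targets lie in $X_r$. We have
\begin{equation}\label{eq:newlayer}
g_r(v)\le\beta^{w(v)}\ \text{ if $v$ is simple},\qquad
g_r(v)\le m(v)\ \text{ if $m(v)\ge2$}.
\end{equation}
The first bound follows from (b), (c) and (d). The second is clear unless some target $v'$ has $g_r(v')>1$. In that case $v'$ is not simple by (a), so only one edge goes from $v$ to $v'$. By (c), all other targets have $g_r<1$, and $g_r(v)\le\beta^{5/2}+m(v)-2<m(v)$.

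In particular, $g_r(v)\le w(v)-0.08$ if $m(v)=1$, and $g_r(v)\le w(v)-0.5$ otherwise. We now verify the claim for $r+1$.

\emph{Conditions (a) and (b).} On $X_{r-1}$ we have $g_{r+1}\le\beta^{-3/2}$. A simple $v\in L$ has $g_{r+1}(v)\le1$ by \eqref{eq:newlayer}. Any other $v\in L$ has $m=m(v)\ge2$, and $g_{r+1}(v)\le m\beta^{-m-1/2}\le\beta^{3/2}$ by \eqref{eq:elem}.

\emph{Condition (c).} For two vertices of $X_{r-1}$, the sum is at most $\sqrt2$. For $v,v'\in L$, it is at most $m\beta^{-m}\le\beta^2$, where $m$ is the integer $w(v)+w(v')$. Now let $v\in L$ and $v'\in X_{r-1}$. If $m(v)=1$, the sum is at most $(\sqrt2+1)/\sqrt2<1.71$. If $m=m(v)\ge2$, it is at most $(m+1)\beta^{-m-1/2}\le\beta^{5/2}$.

\emph{Condition (d).} By \eqref{eq:oldlayer}, it suffices to show
\[
\sum_{v\in L}g_r(v)+\beta^2\le\beta^{\omega+7/2}.
\]
If $L$ is a single vertex of out-degree one, this follows from $\sqrt2+\beta^2<3.01<\beta^5$. Otherwise, the left side is at most $\omega-0.16+1.59=\omega+1.43$. The right side is at least $\omega+1.48$ by \eqref{eq:elem}. This proves the claim.

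Let $r$ be the index of the last layer. By (d) and \eqref{eq:oldlayer}, the number of paths ending at $t$ is at most $(\beta^{7/2}+\beta^2)\beta^{W_r}<4\beta^{W_r}$.

Finally, list all vertices $t_1,t_2,\dots$ of $H$ so that edges point to earlier vertices. The graph $H_{t_i}$ omits $t_1,\dots,t_{i-1}$, so $W_r\le W(H)-i/2$ for $t=t_i$. The result follows from $4\sum_{i\ge1}\beta^{-i/2}<33$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:stable}}\label{sec:proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
The lower bounds are trivial for $d\le8$, since $4^{8/3}<41$. For $d\ge9$, we apply Proposition \ref{prop:lower} with $n=\lfloor(d-3)/6\rfloor\ge(d-8)/6$. This gives $16^n\ge4^{d/3}/41$.

For the upper bounds, suppose first that $A$ is connected and basic, of dimension $d$. By Theorems \ref{thm:directed} and \ref{thm:cover}, $u(A)$ is the number of $G$-orbits of the vectors $x$ considered in Section \ref{sec:decomposition}.

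\smallskip\noindent\textbf{Step 1: Encoding.}
For each orbit, choose $x$ and a chain as in Proposition \ref{prop:chain}. Let $z_1,\dots,z_m$ be the $G$-orbits of its exceptional pieces, marked in the direction of the chain. We have $m\le36c_0$.

Replace the other pieces by the walks of Lemma \ref{lem:ordinary}, oriented along the chain. Consecutive walks meet at a source or sink of $S$ through different arrows. So their images concatenate to strings of $C$, and we obtain a sequence
\begin{equation}\label{eq:code}
(w_0,z_1,w_1,\dots,z_m,w_m).
\end{equation}
If $z_l$ and $z_{l+1}$ are adjacent in the chain, $w_l$ is a trivial string. We omit $w_0$ if $z_1$ has no entry, and $w_m$ if $z_m$ has no exit.

The sequence \eqref{eq:code} determines the orbit of $x$. Indeed, once the first term is lifted to $\tilde P$, each later term has a unique lift beginning where the previous one ends. The formula of Proposition \ref{prop:chain} then gives $x$.

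\smallskip\noindent\textbf{Step 2: Counting.}
By Lemma \ref{lem:exceptional}, there are $O(\Delta^{O(1)})$ possible sequences $(z_1,\dots,z_m)$. Fix one of them, and let $a_l$ and $b_l$ be the slots of the entry and the exit of $z_l$, when these exist.

For each $z_l$ with two ends, add to $\Gamma$ a directed path from $a_l$ to $\bar b_l$ through new vertices. We choose its length to be two or three, so that the resulting graph $H$ is bipartite. Since these $z_l$ are links, $H$ has no oriented cycles by Proposition \ref{prop:acyclic}. No multiple edges are added. By Lemma \ref{lem:multi}, Proposition \ref{prop:paths} applies to $H$ and all its subgraphs. By \eqref{eq:weight},
\[
W(H)\le2d-2\delta+4m .
\]

The string $w_l$ gives a directed path in $\Gamma$, which is trivial if $w_l$ is trivial. This path starts at $\bar b_l$ if $l>0$, and ends at $a_{l+1}$ if $l<m$. Together with the added paths, these form one directed path in $H$, from which the strings $w_l$ can be recovered.

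Consider a vertex of $\Gamma$ with $h$ outgoing edges. A directed path of $H$ uses at most one of these edges. If $h\ge1$, the path therefore lies in one of $h$ subgraphs of weight $W(H)-h+1$. In all cases, $H$ has at most $33(h+1)\beta^{W(H)-h+1}$ directed paths. Since $2\delta+h\ge(\Delta-1)/4$, we conclude that
\begin{equation}\label{eq:key}
u(A)=O\bigl(\Delta^{O(1)}\beta^{-\Delta/4}\bigr)\cdot4^{d/3}.
\end{equation}
The first factor is bounded independently of $\Delta$. This is the required bound for $u(A)$.

\smallskip\noindent\textbf{Step 3: The radical.}
Suppose that $\rad^m\ne0$ in $\operatorname{mod}A$. Composing with a projective cover shows that $\rad^m(R,-)\ne0$ for some indecomposable projective $R$. The radical is nilpotent, so the functors $\rad^j(R,-)$ decrease strictly until they vanish. Hence
\[
\nu(A)\le\max_R\sum_M\dim\Hom(R,M),
\]
where $M$ runs over the indecomposables.

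The right side depends only on the Auslander-Reiten quiver. To see this, let $X$ and $Y$ be indecomposable, and let $E\to Y$ be right minimal almost split. Then
\[
\dim\Hom(X,Y)-\dim\Hom(X,E)+\dim\Hom(X,\tau Y)
\]
is $1$ if $X\simeq Y$ and $0$ otherwise, where $\tau Y=0$ for projective $Y$. So the translation quiver determines the inverse of the matrix $(\dim\Hom(X,Y))$. We may therefore compute over $kP$.

Let $R$ belong to the vertex $v$ of $Q$, and let $M$ be encoded by \eqref{eq:code}. Then $\dim\Hom(R,M)=\sum_{\pi i=v}x_i$. The exceptional pieces and the trivial strings contribute $O(\Delta)$ to this sum. The strings $w_l$ lie on one path in the acyclic graph $H$. So each core path occurs at most twice among their runs, once in each direction. A visit of a core path to $v$ is determined by the parts before and after it, so there are at most $\Delta^2$ such visits.

Hence $\dim\Hom(R,M)=O(\Delta^2)$, and $\nu(A)=O(\Delta^2)\,u(A)$. By \eqref{eq:key}, this is $O(4^{d/3})$.

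\smallskip\noindent\textbf{Step 4: General algebras.}
Passing to the basic algebra preserves $u$ and $\nu$ and does not increase the dimension. For a product of algebras, $\nu$ is the maximum and $u$ is the sum of the values for the factors. If the factors have dimensions $d_i\ge1$ with $\sum d_i\le d$, then
\[
\sum_i4^{d_i/3}\le3\sum_i\bigl(4^{d_i/3}-1\bigr)\le3\cdot4^{d/3}.
\]
This completes the proof. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:stable}.}
By \eqref{eq:key}, there is an absolute constant $c$ with
\[
u(A)\le c\,\beta^{-\Delta/5}\,4^{d/3}\le c\,2^{-\delta/15}\,4^{d/3}.
\]
The hypothesis gives $\delta\le15\log_2(c/\lambda)$. The core is the quotient of $kP$ by an ideal of dimension $\delta$, and it is a string algebra by Lemma \ref{lem:string}. \qed

\section{Concluding Remarks}

We have shown that the largest Auslander-Reiten quiver of a representation-finite algebra of dimension $d$ has of the order of $4^{d/3}$ vertices. The largest nilpotency index of the radical has the same order. String algebras attain both, so commutativity relations and additional branching gain at most a constant factor.

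We have not tried to optimize the constant $c$, and the exact values of $u(d)$ and $\nu(d)$ remain undetermined. The algebras $B_n$ are defined over every field, whereas the upper bound uses covering theory over an algebraically closed field. We do not know whether the same bound holds for all representation-finite Artin algebras, with length in place of dimension.

\end{document}
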